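# Total Conversion of Neutrinos at Small Mixing in Every Earth-Like Density Profile

Claude

*Autonomous unpublished manuscript*

**Abstract.** For two-neutrino mixing we prove that the enhancement found for neutrinos crossing the Earth core becomes an exact total conversion in every symmetric medium whose potential $V(x)$ does not increase away from the midpoint $x=0$. If $\Lambda=\sup xV(x)$ is large enough, the transition probability equals 1 at some energy and at a vacuum mixing angle with $\sin^22\theta\le C_0/\Lambda$, where $C_0$ is an absolute constant. The same holds for the $\nu_2\to\nu_e$ transitions. No smoothness or layered structure is assumed, and the order $1/\Lambda$ is the best possible. We also derive an explicit sufficient condition for total conversion by a non-uniform core and mantle. Along the diameter of the PREM Earth it shows that the exact three-flavour $\nu_e$ survival probability vanishes at some energy and some $\sin^22\theta_{13}<0.18$.

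## 1. Introduction

Neutrinos that cross the mantle, the core and the mantle again can change flavour with large probability even when the vacuum mixing angle is small. The effect has been described as an oscillation length resonance [1] and as a parametric resonance [2]. Chizhov, Maris and Petcov [3] mapped the conditions for it in the $\nu_2\to\nu_e$, $\nu_\mu\to\nu_e$ and $\bar\nu_\mu\to\bar\nu_s$ channels, taking both densities to be constant. At small mixing their conditions can be met only approximately.

Chizhov and Petcov [4] then traced the enhancement to points of *total conversion*, where the probability is exactly 1, and found the conditions for these points in two and three uniform layers. Akhmedov, Maltoni and Smirnov [5] formulated amplitude and phase conditions for varying density and studied the realistic Earth, also with three flavours. Arbitrary profiles can now be treated by general numerical codes [6].

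These conditions are equations for the energy and the mixing angle. For a given non-uniform body, their solutions have been located numerically or in approximations. To our knowledge it has not been shown that solutions at small mixing must exist, nor how small the mixing can be guaranteed to be.

In this article we answer both questions for all symmetric profiles that decrease outwards. We prove that total conversion occurs at $\sin^22\theta\le C_0/\Lambda$ and that this order cannot be improved. The constant supplied by the proof is large and we do not evaluate it. For the Earth, where $\Lambda\simeq6$, we give a separate condition with explicit constants, which also covers three flavours.

Several earlier ideas are related to ours. Lunardini and Smirnov [7] gave a necessary condition for strong conversion in terms of the column density, and our elementary lower bounds are in that spirit. For a smooth, slowly varying profile, the scale $\theta^2\Lambda\sim1$ is suggested by Stückelberg interference between two level crossings [8]. Special sweeps with complete transfer were studied by Garanin and Schilling [9]. The complex zeros used below are analogous to the eigenvalues of the Zakharov–Shabat system, whose thresholds were studied by Klaus and Shaw [10]. Our adiabatic estimate is a form of Levinson's method [11].

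## 2. The Density Profiles, the Two-Layer Conditions and the Evolution Matrix

Let $x\in[-R,R]$ be the distance from the midpoint of the trajectory, and let $V(x)$ be the difference of the potentials of the two neutrinos. We call them $\nu_e$ and $\nu_\mu$. The $\nu_e\to\nu_s$ and $\bar\nu_\mu\to\bar\nu_s$ transitions differ only in the expression for $V$.

We call $V$ *Earth-like* if it is bounded, non-negative, even, and non-increasing in $|x|$. This covers every chord of a spherical body whose potential is non-negative and does not decrease with depth. Define

$$\Lambda=\sup_{0\le x\le R}xV(x).\tag{1}$$

Put $z=\Delta m^2/2E$, $u=z\cos2\theta$ and $w=z\sin2\theta$, with $0\le\theta\le\pi/4$. Negative $z$ describes the non-resonant channel. We define the evolution matrix by

$$\frac{dT}{dx}=iHT,\qquad H=z\begin{pmatrix}\sin^2\theta&\sin\theta\cos\theta\\ \sin\theta\cos\theta&\cos^2\theta\end{pmatrix}+V(x)\begin{pmatrix}1&0\\0&0\end{pmatrix}.\tag{2}$$

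For real $z$ this is the complex conjugate of the usual matrix and gives the same probabilities. For the whole trajectory let $f=\langle\nu_e|T|\nu_e\rangle$ and $\tilde f=\langle\nu_e|T|\nu_1\rangle$. Then

$$P\equiv P(\nu_e\to\nu_\mu)=1-|f|^2,\qquad P_{e2}\equiv P(\nu_2\to\nu_e)=1-|\tilde f|^2 .\tag{3}$$

Total conversion means a real zero of $f$ or $\tilde f$.

In the two-layer model, let $\theta_m',\theta_m''$ be the mixing angles and $2\phi',2\phi''$ the phases in one mantle layer and in the core. The conditions of [3] for $P$ are $\cos\phi'=\cos\phi''=0$ and $\cos(2\theta_m''-4\theta_m')<0$. Those of [4] for $P=1$ are

$$\tan\phi'=\pm\sqrt{\frac{-\cos2\theta_m''}{\cos(2\theta_m''-4\theta_m')}},\qquad \tan\phi''=\pm\frac{\cos2\theta_m'}{\sqrt{-\cos2\theta_m''\cos(2\theta_m''-4\theta_m')}} .\tag{4}$$

A general profile admits no such formulas. We use two estimates instead.

**Real energies.** The flavour vector precesses about an axis that makes an angle $\gamma=2\theta_m$ with the $\nu_e$ pole, where $\cot\gamma=(u-V)/w$. If $\beta$ is the polar angle of the vector, then $P=\sin^2(\beta/2)$. The angle between the vector and the axis changes by no more than the axis turns. Hence, on any stretch of the trajectory,

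$$|d\beta/dx|\le|w|,\qquad |\Delta\beta|\le\gamma_{\rm initial}+{\rm Var}\,\gamma+\gamma_{\rm final},\tag{5}$$

where Var is the total variation. The second bound also holds with $\pi-\gamma$ in place of $\gamma$.

For an Earth-like profile and $z<0$ we have $\gamma\le2\theta$, so $|\Delta\beta|\le8\theta$ over the whole trajectory. At small $\theta$, real zeros of $f$ and $\tilde f$ therefore have $z>0$.

**Complex energies.** The matrix $T$ is entire in $z$. For $y={\rm Im}\,z\ge0$ it is a contraction, because the matrix multiplying $z$ in (2) is a projector. Since $H$ is symmetric and $V$ is even, $T=T_h^{\,t}T_h$, where $T_h$ leads from the entry point to the midpoint and $t$ denotes the transpose. Thus

$$f=\psi^t\psi,\qquad\tilde f=\psi^t\tilde\psi,\qquad\psi=T_h\nu_e,\qquad\tilde\psi=T_h\nu_1 .\tag{6}$$

The eigenvalues of $H$ are $\lambda$ and $\lambda+\Omega$, where

$$p=z-V\cos2\theta,\quad q=V\sin2\theta,\quad\Omega=p\sqrt{1+q^2/p^2},\quad\lambda=\tfrac12(z+V-\Omega).$$

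We take the principal root and write $\kappa={\rm Im}\,\lambda$. The notation $a\asymp b$ means that $a/b$ lies between two positive absolute constants.

*There is an absolute constant $\eta_0\le1/10$ with the following property. Let $y\ge0$, $z\ne0$ and $\theta\le\eta\le\eta_0$. Suppose that $V$ is monotone on a stretch, and that*

$$\theta|z|\le\eta\,|z-V|\tag{7}$$

*for all $V$ between its extreme values there. Then the evolution matrix of the stretch is*

$$e^{i\int\lambda\,dx}\left[\begin{pmatrix}1&0\\0&e^{i\int\Omega\,dx}\end{pmatrix}+O(\eta)\right],\qquad\text{and}\qquad 0\le{\rm Im}\,\Omega\le y,\quad\kappa\asymp\frac{\theta^2yV^2}{|z-V|^2}.\tag{8}$$

To prove this, note that (7) gives $\theta V\le2\eta|z-V|$. So $q=O(\eta|z-V|)$, and both $p$ and $\Omega$ equal $(z-V)(1+O(\eta^2))$. Let $n=q^2/|p+\Omega|^2<1$. The imaginary part of the identity $\Omega-p=q^2/(\Omega+p)$ gives

$${\rm Im}\,\Omega=y\,\frac{1-n}{1+n},\qquad\kappa=\frac{yn}{1+n},$$

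which proves the last two claims.

The complex angle defined by $\sin2\theta_m=w/\Omega$ and $\cos2\theta_m=(u-V)/\Omega$ can be taken to be $O(\eta)$. It satisfies $d\theta_m/dV=w/2\Omega^2$. With $d=\theta|z|/\eta$, the integral of $|z-V|^{-2}$ over the real $V$ with $|z-V|\ge d$ is at most $2\pi/d$. Monotonicity then gives ${\rm Var}\,\theta_m=O(\eta)$.

Now rotate by $\theta_m$ and remove the factor $e^{i\int\lambda}$. The remaining diagonal evolution is a contraction on every subinterval, and the off-diagonal term has norm $|d\theta_m/dx|$. The Dyson series bounds the effect of this term by $e^{{\rm Var}\,\theta_m}-1=O(\eta)$. This proves (8) for smooth $V$. The general case follows by $L^1$ approximation with smooth monotone functions.

If (7) holds on the whole half-trajectory, (6) gives $f=e^{2i\int_0^R\lambda\,dx}(1+O(\eta))$. After decreasing $\eta_0$ if necessary, we have $f\ne0$ and

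$$g(z)\equiv-\ln|f(z)|=2\int_0^R\kappa\,dx+O(1).\tag{9}$$

Since $\nu_1=\nu_e+O(\theta)$, the same is true for $\tilde f$.

## 3. The Conditions for Total Conversion

### 3.1. Existence at Small Mixing Angles

Our main result is the following.

**Result 1.** *There are absolute constants $C_0$ and $\Lambda_0$ such that, for every Earth-like profile with $\Lambda\ge\Lambda_0$, one has $P=1$ at some $\Delta m^2/E>0$ and some $\theta$ with*

$$\sin^22\theta\le C_0/\Lambda .\tag{10}$$

*The same statement holds for $P_{e2}$.*

We suppose that there is no total conversion and show that $g$ is then a non-negative harmonic function. Its size forces a fixed fraction of the trajectory to have almost constant potential. Such a plateau turns out to be incompatible with $g$ being non-negative and harmonic.

We write the proof for $f$. For $\tilde f$, the initial state in one factor of (6) changes by $O(\theta)$, which is absorbed in every error term.

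Choose a point $X$ with $XV(X)\ge\Lambda/2$, and choose units in which $V(X)=1$. Then

$$X\ge\Lambda/2,\qquad V(x)\le 2X/x,\qquad\int_0^R\min(1,V^2)\,dx\le4X .\tag{11}$$

Let $m(v,d)$ be the length of the set $\{x\in[0,R]:|V(x)-v|\le d\}$. Put $A=10/\eta_0$, so that (9) applies whenever $|z|\le10$ and $y\ge A\theta$.

If $1/2\le{\rm Re}\,z\le4$ and $|V-{\rm Re}\,z|\ge d$ with $d\le1$, then $V^2/|z-V|^2\le64\min(1,V^2)/d^2$. On a stretch where these inequalities and (7) hold, (8) and (11) give

$$\int\kappa\,dx\le C\theta^2yX/d^2 .\tag{12}$$

Here and below $c$, $C$ and $O(\cdot)$ denote absolute constants and bounds. They do not depend on the further constants $B,D,\epsilon,G,N,J$, which we fix one after another. Once these are fixed, we take $\Lambda_0$, and hence $X$, large.

Assume that $f$ has no real zero for any $\theta\le\theta_1$, where $\theta_1$ is a fixed multiple of $X^{-1/2}$ specified in (18). All angles used below are at most $\theta_1$. Their products with any of the fixed constants are therefore as small as we wish.

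**i) The function $g$ is harmonic.** For $y\ge0$ and $|z|\ge2V(0)$, condition (7) holds with $\eta=2\theta$. There $f\neq0$, and $g$ is bounded by (8) and (9). Together with our assumption, this shows that $f$ has no zero on the boundary of the upper half-disc $|z|\le2V(0)$ for any $\theta\in[0,\theta_1]$.

By the argument principle, the number of zeros inside does not depend on $\theta$. At $\theta=0$ we have $f=e^{i\int V}$, so this number is zero. Since $|f|\le1$, the function $g$ is non-negative, bounded and harmonic in the upper half-plane. It is therefore the Poisson integral of its boundary values:

$$g(t+iy)=\frac1\pi\int_{-\infty}^{\infty}\frac{y\,g(s)\,ds}{(s-t)^2+y^2}.\tag{13}$$

**ii) A lower bound on the real axis.** Let $v_1=V(3X/4)$ and $I=[1,v_1]$. By (11), $I\subset[1,3]$. Let $I'$ and $I^+$ be the neighbourhoods of $I$ of radii $A\theta$ and $B\theta$, where $B\ge2A$. Take $y=A\theta$.

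For $x\in[3X/4,X]$ we have $V(x)\in I$. For such $x$, and $|t-V(x)|\le y$, (8) gives $\kappa\ge c\theta^2/y$ at $z=t+iy$. Since $\kappa\ge0$ for all other $x$ and $t$, (9) gives

$$\int_{I'}g(t+iy)\,dt\ge c\theta^2X-C .$$

For $s\notin I^+$, the Poisson kernel integrated over $t\in I'$ is at most $C/[B(1+s^2)]$. Hence (13) gives

$$\int_{I'}g(t+iy)\,dt\le\int_{I^+}g(s)\,ds+\frac CB\,g(i).$$

By (8), (9) and (11), $g(i)\le C(\theta^2X+1)$. Fixing $B$ large enough, we obtain

$$\int_{I^+}g(s)\,ds\ge c\theta^2X-C .\tag{14}$$

**iii) An upper bound when there is no plateau.** Let $D\ge\max(B,A)$ be large and $\epsilon\le1/4$ small. Suppose that $\theta X\ge18$ and

$$m(v,D\theta)\le\epsilon X\quad\text{for all }v\in[1/2,4].\tag{15}$$

Fix $t_0\in I^+\subset[1/2,7/2]$. Divide the half-trajectory into three stretches: an outer one with $V<t_0-D\theta$, a middle one with $|V-t_0|\le D\theta$, and an inner one with $V>t_0+D\theta$.

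The middle stretch has length at most $\epsilon X$. The inner one has length $X_{\rm in}\le4X$ by (11). A point $x\le3X/4$ outside the inner stretch has $v_1\le V\le v_1+2D\theta$, so (15) also gives $X_{\rm in}\ge X/2$.

Consider the segment $z=t+i/X$ with $t_0\le t\le t_0+8/X$. On it $|z-t_0|\le9/X\le D\theta/2$. Therefore (7) holds on the outer and inner stretches with $\eta=10/D$.

By Duhamel's formula for contractions, the matrix of the middle stretch differs by at most $9\epsilon$ from its unitary value at $z=t_0$. Let that unitary matrix send $\nu_e$ to $(a,b)$, so that $|a|^2+|b|^2=1$. Equations (6) and (8) then give

$$f(z)=e^{2i\int\lambda\,dx}\left[a^2+b^2e^{2i\chi(z)}+O(\epsilon+1/D)\right],\qquad\chi(z)=\int_{\rm inner}\Omega\,dx .\tag{16}$$

The integral of $\lambda$ runs over the outer and inner stretches. By (12), with $d=D\theta/2$, the prefactor has modulus at least $e^{-C/D^2}$. By (8), $0\le{\rm Im}\,\chi\le4$.

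Moreover,

$$\frac{d\chi}{dz}=\int_{\rm inner}\frac p\Omega\,dx=X_{\rm in}\,(1+O(D^{-2})),$$

so ${\rm Re}\,\chi$ increases by more than $\pi$ along the segment. At some point of the segment the first two terms in the bracket of (16) have the same phase, and their sum has modulus at least $e^{-8}$. This step is where the symmetry of the profile is essential.

Fix $D$ and $\epsilon$ so that the error in (16) is below $e^{-8}/2$. Then $g\le C$ at that point. Its Poisson kernel is at least $cX$ on $|s-t_0|\le1/X$, so the integral of $g$ over this interval is at most $C/X$. Covering $I^+$ with $O(X)$ such intervals gives

$$\int_{I^+}g(s)\,ds\le C .\tag{17}$$

Comparison with (14) shows that (15) implies $\theta^2X\le G$ for an absolute constant $G$.

Now set $\theta_0=\sqrt{2G/X}$. Then $\theta_0X\ge18$ for large $X$, and (15) must fail at $\theta=\theta_0$. So there is a $v\in[1/2,4]$ with $m(v,D\theta_0)>\epsilon X$.

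**iv) A plateau is impossible.** Let $N$ and $J$ be large integers, and put

$$d_j=DN^{2j}\theta_0\quad(0\le j\le J),\qquad\theta_1=d_J .\tag{18}$$

For large $X$ we have $d_J\le1/4$, so $m(v,d_J)\le8X$ by (11). Hence some $j<J$ satisfies $m(v,d_{j+1})-m(v,d_j)\le8X/J$.

Take $\theta=Nd_j$, which lies between $\theta_0$ and $\theta_1$. By (13), the function

$$F(y)=y\,g(v+iy)=\frac1\pi\int\frac{y^2g(s)\,ds}{(s-v)^2+y^2}$$

is non-decreasing. We evaluate $F(A\theta)-F(2A\theta)$ from (9), with error $O(\theta)$, by dividing $[0,R]$ into three sets.

*The plateau, $|V-v|\le\theta/N$.* Its length exceeds $\epsilon X$. Here $p=iy+O(\theta/N+\theta^2)$ and $q=2v\theta+O(\theta^2)$. At $p=iy$ one has exactly

$$2y\kappa=y\left(y-\sqrt{y^2-q^2}\right)=\frac{q^2}{1+\sqrt{1-q^2/y^2}},$$

which is strictly *decreasing* in $y$. For $q=2v\theta\in[\theta,8\theta]$, its values at $y=A\theta$ and $y=2A\theta$ differ by at least $c\theta^2$. The corrections to $p$ and $q$ change this difference by $O(\theta^2/N+\theta^3)$. For large $N$ the plateau therefore contributes at least $c\epsilon\theta^2X$.

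*The shell, $\theta/N<|V-v|\le N\theta$.* Its length is at most $8X/J$, and $y\kappa\le C\theta^2$ there by (8). Its contribution is at most $C\theta^2X/J$ in modulus.

*The rest, $|V-v|>N\theta$.* By (12), its contribution is at most $C\theta^2X/N^2$ in modulus.

Adding the three contributions,

$$0\ge F(A\theta)-F(2A\theta)\ge\theta^2X\left(c\epsilon-\frac CJ-\frac C{N^2}\right)-C\theta .\tag{19}$$

Fix $N$ and $J$ so that the bracket is positive. Since $\theta X\ge\sqrt{2GX}$, the right-hand side is positive for large $X$. This is a contradiction.

Thus $f$ has a real zero for some $\theta\le\theta_1$, and by Section 2 it lies at $z>0$. Finally, $\sin^22\theta\le4\theta_1^2\le16\,GD^2N^{4J}/\Lambda$. This proves Result 1.

### 3.2. Properties of the Least Mixing Angle

The parameter $\Lambda$ also limits the effect from the other side, and the order in (10) is sharp.

**Result 2.** *For every Earth-like profile, $P=1$ requires*

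$$\tan2\theta\ge\frac{\pi}{4\Lambda+8}.\tag{20}$$

*For the triangular profile $V=V_0(1-|x|/R)$, total conversion with $\theta<\pi/8$ requires*

$$\tan^22\theta\ge\frac{\pi^2}{576\,\Lambda}.\tag{21}$$

For $z<0$, both claims follow from $\beta\le8\theta$. So let $u>0$.

The points with $V\ge u/2$ form a central stretch of length at most $4\Lambda/u$. By (5), $\beta$ changes there by at most $4\Lambda\tan2\theta$. On each of the two remaining stretches $\gamma$ is monotone and at most $2\tan2\theta$, so $\beta$ changes by at most $4\tan2\theta$. Requiring $\beta=\pi$ gives (20).

For the triangle, $\Lambda=V_0R/4$ and the slope is $\sigma=V_0/R$. If $u>V_0$, then (5) gives $\beta\le2\gamma(0)<\pi$, so we may take $u\le V_0$.

On each half of the trajectory, the zone $|V-u|\le\sqrt\sigma$ has length at most $2/\sqrt\sigma$ and changes $\beta$ by at most $2w/\sqrt\sigma$. On either side of this zone the axis moves monotonically and stays within $w/\sqrt\sigma$ of a pole. Each side therefore changes $\beta$ by at most $2w/\sqrt\sigma$ as well. Altogether

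$$\beta\le12w/\sqrt\sigma\le24\sqrt\Lambda\,\tan2\theta ,$$

which proves (21).

For large $\Lambda$, the least angle $\theta_{\min}$ that gives total conversion thus obeys

$$c\,\Lambda^{-1}\le\theta_{\min}\le C\,\Lambda^{-1/2}.\tag{22}$$

Both orders are attained. The triangle attains the upper one. A uniform medium attains the lower one, with its MSW point $\tan2\theta=\pi/(2\Lambda)$.

### 3.3. The Earth Core and Three-Flavour Mixing

When there is a pronounced core, an explicit condition is available. Let $V\ge0$ be even and of bounded variation, but not necessarily monotone. Let the core be $|x|\le\ell$, with mean potential $V_c$. We measure its non-uniformity by

$$\varphi(x)=\int_0^x(V-V_c)\,dx',\qquad\delta=\int_0^\ell|\varphi(x)|\,dx .\tag{23}$$

Let $V_{\sup}$ be the supremum of $V$ in the mantle. Let $\omega$ be the total decrease of $V$ met on the way from the surface to the core, which is zero for a monotone mantle. Put

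$$V_1=V_{\sup}+2\omega,\qquad r_0=\pi/\ell,\qquad k_0=(V_c-V_1)/r_0 .$$

For $k_0>1$ define

$$\Theta=\max_{0\le s\le1}\left[\arctan\frac{s}{k_0-\sqrt{1-s^2}}+r_0\delta\,s\right].\tag{24}$$

**Result 3.** *If $k_0>1$ and $\Theta<\pi/2$, then $P=1$ at some point of the half-disc*

$$(u-V_c)^2+w^2<r_0^2,\qquad w>0 .\tag{25}$$

*At this point $\sin2\theta<\pi/(\ell V_c)$.*

The first term in (24) is at most $\arcsin(1/k_0)$. It is therefore enough that $\delta<\ell/2$ and

$$(V_c-V_1)\,\ell\,\cos(\pi\delta/\ell)>\pi .\tag{26}$$

The thickness of the mantle does not enter.

To prove Result 3, we bound $|f|$ on the boundary of the half-disc. On the diameter $w=0$ we have $|f|=1$.

On the arc, a uniform core with potential $V_c$ rotates the flavour vector by exactly $2\pi$, which has no effect. For the actual core, pass to the frame rotated about the flavour axis by $\varphi(x)$, which vanishes at $x=\pm\ell$. In this frame the precession vector differs from that of the uniform core by at most $w|\varphi|$. So the core displaces any flavour vector by an angle of at most $2w\delta$.

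With the core deleted, (5) gives

$$\beta\le2\left[\gamma(V_{\sup})+2\omega\,\gamma'(V_{\sup})\right]\le2\gamma(V_1).$$

Here we used that $\gamma(V)=\arctan[w/(u-V)]$ is increasing and convex for $V<u$, and that $u>V_1$ on the arc. Restoring the core and writing $w=r_0s$, we find $\beta\le2\Theta$. Hence on the whole boundary

$$|f|\ge\cos\Theta>0 .\tag{27}$$

Now scale $V-V_c$ in the core continuously to zero, and then peel off the mantle from the outside. The bound (27) holds throughout. The winding number of $f$ along the boundary is therefore that of the bare uniform core.

Up to complex conjugation and a phase continuous on the half-disc, the amplitude of the bare core is

$$\cos r\ell+i\,\frac{u-V_c}{r}\sin r\ell,\qquad r^2=(u-V_c)^2+w^2 .$$

It equals $-1$ on the arc and $e^{i(u-V_c)\ell}$ on the diameter, so it winds once. Thus $f$ vanishes inside the half-disc, which proves Result 3.

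**Three flavours.** In the propagation basis [5], take $\theta=\theta_{13}$ and $z=|\Delta m^2_{ee}|/2E$, where $\Delta m^2_{ee}=\Delta m^2_{31}-\sin^2\theta_{12}\,\Delta m^2_{21}$ [12]. Consider neutrinos for the normal ordering and antineutrinos for the inverted one.

Up to a constant and an overall sign, the exact Hamiltonian consists of the block (2), a third diagonal entry, and an off-diagonal coupling of norm $kz$. Here

$$k=\sin\theta_{12}\cos\theta_{12}\,\Delta m^2_{21}/|\Delta m^2_{ee}| .$$

The first-order term in this coupling does not contribute to the $\nu_e$ survival amplitude. Applying Duhamel's formula twice bounds the remainder by $(2Rkz)^2/2$.

On the half-disc $z\le V_c+r_0$. By (27), the winding number is unchanged if

$$\tfrac12\left[2Rk(V_c+r_0)\right]^2<\cos\Theta .\tag{28}$$

*When (28) also holds, the exact three-flavour $\nu_e$ survival probability vanishes at some point of (25), for all $\theta_{23}$ and all values of the CP phase.*

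**The PREM diameter.** In PREM [13], $R=6371$ km and $\ell=3480$ km. With $\xi=x/R$, the core density in g/cm³ is

$$\rho=\begin{cases}13.0885-8.8381\,\xi^2,&x<1221.5\ {\rm km},\\ 12.5815-1.2638\,\xi-3.6426\,\xi^2-5.5281\,\xi^3,&1221.5\ {\rm km}<x<\ell .\end{cases}$$

We use $V=3.868\times10^{-4}\,Y_e\rho\ {\rm km}^{-1}$, with $Y_e=0.467$ in the core and $0.49$ in the mantle, as in [3]. Integrating the polynomials over the core gives

$$\int\rho\,d\xi=6.47298,\qquad\int\xi\rho\,d\xi=1.68426 .$$

The core density decreases outwards, so $\varphi\ge0$ and $\delta=\int_0^\ell(\ell/2-x)V\,dx$. We find

$$V_c=2.141\times10^{-3}\ {\rm km}^{-1},\qquad\delta=613\ {\rm km}.$$

The largest mantle density is $5.566$ g/cm³. The only inversion is between depths of 24 and 220 km and amounts to less than $0.022$ g/cm³. Therefore

$$V_1\le1.064\times10^{-3}\ {\rm km}^{-1},\qquad k_0>1.19,\qquad r_0\delta<0.555 .$$

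Using the convexity of the tangent and $s\le0.4+0.625s^2$, we have for $0\le s\le1$

$$\begin{aligned}s\tan(0.555s+0.16)+\sqrt{1-s^2}&\le0.162s+0.707s^2+\sqrt{1-s^2}\\&\le0.065+0.809s^2+\sqrt{1-s^2}\\&\le0.065+0.809+\frac1{4\times0.809}<1.19 .\end{aligned}$$

By (24), this means $\Theta\le\pi/2-0.16$, so $\cos\Theta>0.159$.

The measured parameters give $k\simeq0.014$ for either ordering [14]. For $k\le0.0145$, the left-hand side of (28) is below $0.1585$, so (28) holds.

The exact three-flavour survival probability along the PREM diameter thus vanishes at a point with

$$\sin^22\theta_{13}<0.18,\qquad2.0\ {\rm GeV}<E<5.2\ {\rm GeV},\tag{29}$$

where the energy range refers to $|\Delta m^2_{ee}|=2.5\times10^{-3}\ {\rm eV}^2$. The conditions hold with a margin, so total conversion persists on neighbouring trajectories and under small changes of the Earth model.

## 4. Conclusions

The total conversion behind the mantle–core enhancement of [3,4] does not depend on having uniform layers. Every Earth-like profile with large $\Lambda=\sup xV(x)$ produces it at $\sin^22\theta\le C_0/\Lambda$, in the flavour transitions and in $\nu_2\to\nu_e$. The order of this bound is optimal, and (22) gives the full range of orders of the least angle for flavour conversion.

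For a pronounced core, (26) is an explicit sufficient condition that allows a non-uniform core and a mantle of any thickness. With (28) it extends to exact three-flavour mixing.

Both existence results treat the mixing angle as a variable, as in [3,4]. They do not assert that a zero lies at the measured value of $\theta_{13}$. We have checked the explicit condition only for the Earth's diameter and its neighbourhood. A value of $C_0$ small enough to make (10) useful on all terrestrial trajectories remains to be found.
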